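# Vector-valued homogeneous distributions on real Jordan algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be any simple real Jordan algebra and $G$ the identity component of its structure group. We determine the homogeneous distributions on $V$ with values in every irreducible finite-dimensional representation of $G$. For spherical representations, their number is the number of open orbits. Non-spherical ones exist exactly for complex symmetric and quaternionic skew-Hermitian matrices, and we list them. For Euclidean $V$ we also obtain the dimension $\prod(r_j+1)$ for every irreducible spherical degenerate principal series. Finally, we show that the count by open orbits fails for general irreducible infinite-dimensional representations.

## I. Introduction.

Let $V$ be a simple real Jordan algebra, $G$ the identity component of its structure group, and $H$ the stabiliser of the unit. For a representation $\pi$ of $G$, let $\mathcal H_\pi$ be the space of $\pi$-valued distributions on $V$ such that $T(gx)=\pi(g)T(x)$. Twisting $\pi$ by characters gives all degrees of homogeneity. Blind [Bl.] proved that if $V$ is Euclidean of rank $r$ and $\pi$ is irreducible and finite-dimensional, then $\dim\mathcal H_\pi$ is $r+1$ for spherical $\pi$ and $0$ otherwise.

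In Sections III to V we remove the hypothesis that $V$ is Euclidean (Theorem V.2). If $\pi^H\neq0$, the dimension is always the number of open orbits. The other half of Blind's theorem does not extend unchanged. It fails for exactly two families of algebras, and we find all the additional distributions.

In Section VI we take $V$ Euclidean and let $\pi$ be infinite-dimensional. For an irreducible representation induced from a spherical character of a parabolic subgroup of type $(r_1,\dots,r_k)$, the dimension is $\prod(r_j+1)$, for all parameters (Theorem VI.2). One would then expect the open orbits to determine $\dim\mathcal H_\pi$ for every irreducible $\pi$. Theorem VI.3 disproves this. We do not compute $\mathcal H_\pi$ for all irreducible infinite-dimensional $\pi$.

The scalar case is due to Ricci and Stein [Ri.-St.] for Hermitian matrices, and to Muro [Mu.] for the real prehomogeneous spaces of commutative parabolic type. Kolk and Varadarajan [Kol.-Va.1] treated vector-valued distributions on the light cone. For full matrix algebras, our result is essentially a case of Howe duality [Ho.]. Zeta integrals with infinite-dimensional coefficients are studied in [Bo.-Ru.] and [Li].

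Our proof does not use the pole computations of [Bl.]. It combines the projective $\mathcal D$-modules of Lőrincz and Walther [Lő.-Wa.], Raicu's characters [Ra.], and an induction on degree in the Fock model, an idea taken from [Ho.]. The lower bounds use the classical method of meromorphic continuation; see [Go.-Sa.-Sa.].

## II. Background on Jordan algebras.

### A. The simple real Jordan algebras.

We refer to [Fa.-Ko.], [Lo.] and [BS.-Cl.-Ko.]. Up to isotopy, which does not change $G$, the list is as follows. Here $\omega$ is the number of open $G$-orbits, that is, of components of the set $V^\times$ of invertible elements.

| type | $V$ | $\omega$ |
|---|---|---|
| I | Euclidean | $r+1$ |
| II | $M_r(\mathbb R)$, $\mathrm{Alt}_{2r}(\mathbb R)$, split $\mathrm{Herm}_3(\mathbb O)$, $\mathbb R^{p,q}$ ($r,p,q\ge2$) | $2$ |
| III | $M_m(\mathbb H)$, $\mathrm{SkewHerm}_m(\mathbb H)$, $\mathbb R^{n,0}$ ($n\geq3$) | $1$ |
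| IV | complex simple | $1$ |

Put $\mathbf V=V\otimes\mathbb C$ in types I–III and $\mathbf V=V$ in type IV. The rank $r$, the Peirce constant $d$ and the determinant $f$ are those of $\mathbf V$.

A Cartan involution $\alpha$ gives a scalar product on $V$ and a connected maximal compact subgroup $K=G\cap O(V)$. Let $K^1$ be the identity component of the stabiliser of $f$ in $K$. It equals $K$ except in type IV.

There are orthonormal idempotents $c_i$ such that every $K$-orbit contains an element $\sum t_ic_i$ with real $t_i$. The group $K^1$ realises all permutations of the $t_i$, and in addition:

- in type II, the even sign changes (here $f=\prod t_i$);
- in type III, all sign changes;
- in type IV, the maps $(z_j)\mapsto(e^{i\theta_j}z_j)$ with $\sum\theta_j=0$ on $\bigoplus\mathbb Cc_j$, a subspace which meets every $K^1$-orbit.

### B. Spherical and exceptional representations.

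Let $\mathbf g$ be the structure algebra of $\mathbf V$ and $\mathbf h$ the stabiliser of the unit $e$. Let $\mathbf G^1$ be the simply connected group with Lie algebra $[\mathbf g,\mathbf g]$, and $\mathcal D$ the Weyl algebra of $\mathbf V$. The algebra $\mathbf g$ maps to $\mathcal D$ by $\tau(X)\varphi(x)=-d\varphi_x(Xx)$.

A *type* is an irreducible finite-dimensional $\mathbf g$-module. It is *spherical* if it has a nonzero $\mathbf h$-fixed vector. We use four known facts.

**(F1)** [Fa.-Ko.] One has $\mathbb C[\mathbf V]=\bigoplus\mathcal P_{\bf m}$, with $f\mathcal P_{\bf m}=\mathcal P_{{\bf m}+(1,\dots,1)}$. By the Cartan–Helgason theorem, an $\mathbf h$-fixed vector is unique up to a scalar, and
$$\mathcal O=\bigoplus_{t\in\mathbb C/\mathbb Z}\mathbb C[\mathbf V][f^{-1}]f^t$$
is the sum of all spherical types, each taken once.

**(F2)** [Fa.-Ko.] One has $f(\partial)f^{s+1}=\prod_{j=1}^r(s-s_j)\,f^s$, where $s_j=-1-(j-1)d/2$.

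**(F3)** [Lő.-Wa., §5] For $0\le p<r$, the elements of rank $p$ form one $\mathbf G^1$-orbit. Its stabilisers are connected, except when $d=1$ and $p\geq1$, where they have two components.

When $d=1$ we have $\mathbf V=S^2W$ with $W=\mathbb C^r$. For $1\le p\le r-1$ and $k=r-p$, let $\Lambda_p$ be the set of dominant $\lambda\in\mathbb Z^r$ such that
$$\lambda_k\ge k+1,\qquad \lambda_{k+1}\le k,\qquad \lambda_i\equiv k+1\ \ (i\le k),\qquad \lambda_i\equiv k\ \ (i>k)\pmod 2 .$$

**(F4)** [Ra.] There is a simple $GL(W)$-equivariant $\mathcal D$-module $C_p$, supported on the elements of rank $\le p$, whose character is $\bigoplus_{\lambda\in\Lambda_p}S_\lambda W$.

These types are not spherical, since the $\lambda_i$ do not all have the same parity. One of them is $F_p=\bigwedge^kW\otimes\det^k$. It is the only member of $\bigcup_{p'}\Lambda_{p'}$ whose restriction to $SL(W)$ is $\bigwedge^kW$.

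**Definition II.1.** A representation $\pi$ of $G$ is *exceptional of rank $p$* in the following two cases.

1. $V=\mathrm{SkewHerm}_m(\mathbb H)$, $r=2m$, $p$ is even, and $\pi^*=S_\lambda W$ with $\lambda\in\Lambda_p$.
2. $V=\mathrm{Sym}_r(\mathbb C)$ and $\pi^*=S_\lambda W\otimes\overline{S_\mu W}$ with $\lambda,\mu\in\Lambda_p$.

### C. Homogeneous distributions.

The space $\mathcal H_\pi$ consists of the continuous linear maps $T$ from $C_c^\infty(V)$ to the space of $\pi$ such that
$$\langle T,\varphi\circ g^{-1}\rangle=(\mathrm{Det}\,g)\,\pi(g)\langle T,\varphi\rangle .$$
We define $\mathcal H_\pi(V^\times)$ in the same way. The space $\mathcal H^s_\pi$ of [Bl.] is $\mathcal H_{\pi\otimes\mathrm{Det}^{rs/n}}$, where $n=\dim V$.

If $\pi$ is finite-dimensional and the $H_j$ are stabilisers of points of the open orbits, then
$$\mathcal H_\pi=\mathrm{Hom}_{\mathfrak g}(\pi^*,\mathscr D'(V)),\qquad \mathcal H_\pi(V^\times)=\bigoplus_j\pi^{H_j}.$$
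A distribution that is homogeneous under dilations is tempered.

We also use *Bruhat's principle* [Kol.-Va.2]. Let $T$ be an invariant distribution section of an equivariant bundle $\mathcal E$, and suppose that the orbit of $x$ is open in its support. Let $N$ be the normal space at $x$ and $l$ the transverse order of $T$. Then the transverse symbol of $T$ is a nonzero vector of $\mathcal E_x\otimes S^lN\otimes|\mathrm{Det}\,N|$ fixed by the stabiliser of $x$.

## III. Characterisation of the representations.

Let $\mathcal C$ be the category of finitely generated $\mathcal D$-modules that are sums of types under $\tau(\mathbf g)$. Their characteristic varieties lie in the union of the conormal bundles of the $r+1$ orbits. Hence they are holonomic and of finite length.

For a type $F$, put $P_F=\mathcal D\otimes_{U(\mathbf g)}F$. This module belongs to $\mathcal C$. For every $\mathcal D$-module $M$,
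$$\mathrm{Hom}_{\mathcal D}(P_F,M)=\mathrm{Hom}_{\mathbf g}(F,M).\tag1$$
In particular $P_F$ is projective in $\mathcal C$, as in [Lő.-Wa.]. The next lemma is essentially contained in [Ra.] and [Lő.-Wa.]. We prove it in the form we need.

**Lemma III.1.** *A simple object of $\mathcal C$ is either one of the $C_p$, or a subquotient of $\mathcal O$ containing a one-dimensional type.*

Suppose first that the simple module $S$ has full support. It is then a connection on $\mathbf V^\times$, so it embeds in the holomorphic germs at $e$. Evaluation at $e$ injects the space of $\mathbf g$-maps from a type $F$ to these germs into $(F^*)^{\mathbf h}$. By (F1), the types of $S$ are therefore spherical, and $S\subset\mathbb C[\mathbf V][f^{-1}]f^t$ for some $t$. This last module is simple on $\mathbf V^\times$, so $S$ contains $f^{t+l}$ for large $l$.

A simple module with smaller support is determined by a singular orbit and an irreducible representation of the component group of its stabiliser in $\mathbf G^1$ [HTT, §11.6]. By (F3) there are at most $r$ such modules if $d\neq1$, and at most $2r-1$ if $d=1$. It remains to find $r$ of them of the second kind.

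We claim that $f^{s_j}\notin\mathcal Df^{s_j+1}$. Otherwise $f^{s_j}=Af^{s_j+1}$, and we may take $A$ semi-invariant of the same weight as $f^{-1}$. By (F1) and Schur's lemma,
$$A\in\bigoplus_{\bf m}\mathcal P_{\bf m}(x)\,\mathcal P_{{\bf m}+(1,\dots,1)}(\partial)\subset\mathcal D f(\partial).$$
Then $Af^{s_j+1}=0$ by (F2), a contradiction.

So $\mathcal Df^{s_j}/\mathcal Df^{s_j+1}$ has a simple quotient. It is supported on $f=0$ and contains the type $\mathbb Cf^{s_j}$. Since $\mathcal O$ is multiplicity-free, these $r$ quotients are pairwise non-isomorphic. ∎

**Proposition III.2.** *Let $F$ be a type.*

1. *If $F$ is spherical, then $P_F\simeq P_\chi$ for some one-dimensional type $\chi$.*
2. *If $d=1$ and $F=S_\lambda W$ with $\lambda\in\Lambda_p$, then $P_F\simeq P_{F_p}$.*
3. *In all other cases $P_F=0$.*

By Lemma III.1, (F1) and (F4), a type of the first two kinds occurs in exactly one simple object $S$, with multiplicity one. The other types occur in none, and (1) gives the third assertion.

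Suppose that $F$ and $F'$ occur in $S$. By (1), each of $P_F$ and $P_{F'}$ has a unique maximal submodule, with quotient $S$. By projectivity each surjects onto the other. They have finite length, so they are isomorphic. Take $F'=\chi$ or $F'=F_p$. ∎

By (1), these isomorphisms identify the corresponding spaces of distributions, both on $V$ and on $V^\times$. They preserve supports, since they preserve the $\mathcal D$-module generated by a solution. In type IV, $\mathfrak g_{\mathbb C}=\mathbf g\oplus\bar{\mathbf g}$ and $P_{F\otimes\bar F'}=P_F\otimes\overline{P_{F'}}$, so the proposition applies to each factor.

**Lemma III.3.** *Let $d=1$. Put $F=F_p$ in types I and III. In type IV put $F=F_p\otimes\bar F'$, where $F'$ is one-dimensional or is some $F_{p'}$. Then $\mathrm{Hom}_{\mathfrak g}(F,\mathscr D'(V))=0$, unless*

- *$V$ is of type III and $p$ is even, or*
- *$V$ is of type IV and $F'=F_p$.*

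*In these two cases the dimension is at most $1$, and the support of a nonzero solution is the set of elements of rank $\le p$.*

We work with the covering $GL^+(r,\mathbb R)$, $GL(m,\mathbb H)$ or $GL(r,\mathbb C)$ of $G$. Let $T\ne0$ be a solution. Its components span a representation of $G$. Up to a character, $T$ has values in $\bigwedge^pW$, tensored in type IV with $\overline{F'}^{\,*}$.

Let the orbit of $x$ be open in the support of $T$. Let $q$ be the rank of $x$, and $W_1\subset W$ the subspace of dimension $q$ with $x\in S^2W_1$. The complexified normal space is $S^2(W/W_1)$, plus its conjugate in type IV. The complexified stabiliser algebra contains $\mathfrak{so}(W_1)$, $\mathfrak{sl}(W/W_1)$, and the nilradical $\mathfrak u$ of the stabiliser of $W_1$. Both $\mathfrak u$ and $\mathfrak{so}(W_1)$ act trivially on the normal space. We apply Bruhat's principle.

If $p<q$, then $(\bigwedge^pW)^{\mathfrak u}=\bigwedge^pW_1$, which has no $\mathfrak{so}(W_1)$-invariants. If $p>q$, then
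$$(\textstyle\bigwedge^pW)^{\mathfrak u}=\bigwedge^qW_1\otimes\bigwedge^{p-q}(W/W_1)$$
is a fundamental representation of $\mathfrak{sl}(W/W_1)$. Its dual does not occur in $S^l(S^2(W/W_1))$, whose highest weights are all even.

Hence $q=p$. In type III ranks are even, so $p$ is even. In type IV the same argument gives $p'=p$ when $F'=F_{p'}$.

The $\mathfrak u$-invariants of the space of values now form a line. So the symbol is a vector of this line, times an $\mathfrak{sl}(W/W_1)$-invariant of $S^lN$. These invariants are spanned by the powers $\det^a$, or $\det^a\overline{\det}^{\,b}$ in type IV. The elements which are the identity on $W_1$ and scalar on a complement act on these powers by distinct characters. Thus the order and the symbol are unique, up to a scalar.

In types III and IV there is only one orbit of rank $p$. A suitable combination of two solutions therefore vanishes near it, and hence everywhere. This proves the bound on the dimension and the assertion on supports.

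There remain type I, and type IV with $F'$ one-dimensional. Take $x=\mathrm{diag}(\pm1,\dots,\pm1,0,\dots,0)$. The element $\mathrm{diag}(-1,1,\dots,1,-1)\in SL_r$ fixes $x$. It acts by $-1$ on $\bigwedge^pW_1$ and trivially on all the other factors of the symbol. So $T=0$. ∎

## IV. Construction of homogeneous distributions.

### A. Meromorphic families.

Let $P_i$ be real polynomials, and $O$ a union of components of $\{\prod P_i\ne0\}$. By Bernstein's theorem [Be.], $\mathbf 1_O\prod|P_i|^{\nu_i+z}$ extends meromorphically in $z$ as a tempered distribution.

**Lemma IV.1.** *Let $T_1(z),\dots,T_m(z)$ be meromorphic families of distributions near $z=0$, linearly independent over the field of meromorphic germs. The values at $0$ of the combinations $\sum a_j(z)T_j(z)$ that are holomorphic at $0$ form a space of dimension $m$.*

Let $A$ be the ring of holomorphic germs, and $L$ the $A$-module of the tuples $(a_j)$ in question. Choose test functions with $\det\langle T_i,\varphi_j\rangle\not\equiv0$. By Cramer's rule, $z^lA^m\subset L\subset z^{-l}A^m$ for large $l$. So $L$ is free of rank $m$. The kernel of evaluation at $0$ is $zL$. ∎

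Let $\pi$ be irreducible and finite-dimensional, and let $(h_j)$ be a basis of $\mathcal H_\pi(V^\times)$. By (F1), on each open orbit $h_j$ is a polynomial times a power of $|f|$. Applying the lemma to the zeta distributions $|f|^zh_j$ gives
$$\dim\mathcal H_\pi\ge\dim\mathcal H_\pi(V^\times).\tag2$$

### B. The exceptional distributions.

**Proposition IV.2.** *In the two cases left open by Lemma III.3, there is a nonzero solution.*

Fix $W_1\subset W$ of dimension $p$, stable under the quaternionic structure in type III. Put $V_p=V\cap S^2W_1$, with determinant $f_p$, and fix $x_0\in V_p$ of rank $p$.

Consider the injective maps $u:W_1\to W$ that are $\mathbb H$-linear in type III and $\mathbb C$-linear in type IV. The map $u\mapsto(S^2u)x_0$ makes them a principal bundle over the orbit of rank $p$. Its group is $O^*(p)$, respectively $O(p,\mathbb C)$. This group is unimodular and preserves $du$. So $du$ has a quotient measure $\mu$, which is relatively invariant under $G$.

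The elements of this group have complex determinant $1$, respectively $\pm1$. Hence the function $\bigwedge^pu$, respectively $\bigwedge^pu\otimes\overline{\bigwedge^pu}$, descends to a function $h$ on the orbit.

Write $u=\kappa g$, with $\kappa$ unitary and $g$ an automorphism of $W_1$, and put $y=(S^2g)x_0$. Let $\varepsilon=1$ in type III and $\varepsilon=2$ in type IV. Up to constants:

- $du=|\det g|^{\varepsilon r}dg\,d\kappa$, where $dg$ is a Haar measure;
- $dg$ has quotient measure $|f_p(y)|^{-\varepsilon(p+1)/2}dy$;
- $|f_p(y)|=|\det g|^2$.

Consequently
$$\int\varphi\,d\mu=c\int_K\int_{V_p}\varphi(\kappa y)\,|f_p(y)|^{\varepsilon(r-p-1)/2}\,dy\,d\kappa .$$
The exponent is nonnegative and $|h(\kappa y)|=c'|f_p(y)|^{\varepsilon/2}$. So $h\mu$ is a nonzero, locally finite vector measure on $V$.

It is homogeneous for some twist of $\bigwedge^pW$, respectively $\bigwedge^pW\otimes\overline{\bigwedge^pW}$. By Proposition III.2 and the remark after (F4), the dual of this twist is $F_p$, respectively $F_p\otimes\bar F_p$. ∎

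## V. The space $\mathcal H_\pi$.

Let $\mathcal P$ be the algebra of complex polynomials on the real space $V$, and put $\gamma(x)=e^{-|x|^2/2}$. The space $\mathcal P\gamma$ is dense in the Schwartz space. For $X\in\mathfrak g$ put $q_X(x)=\langle Xx,x\rangle$. Then
$$\tau(X)(P\gamma)=\big(q_XP+\tau(X)P\big)\gamma,\qquad \deg\tau(X)P\le\deg P.\tag3$$

The following lemma contains the scalar theorem of [Ri.-St.] and [Mu.], for distributions.

**Lemma V.1.** *Let $\chi$ be a character of $\mathfrak g_{\mathbb C}$. The spaces $\mathrm{Hom}_{\mathfrak g}(\chi,\mathscr D'(V))$ and $\mathrm{Hom}_{\mathfrak g}(\chi,\mathscr D'(V^\times))$ have the same dimension. It is $\omega$ in types I–III, and at most $1$ in type IV.*

On $V^\times$ the solutions are locally multiples of a power of $|f|$ in types I–III, so the dimension is $\omega$. In type IV they are locally multiples of some $f^a\bar f^b$. The dimension is then $1$ if $a-b\in\mathbb Z$, and $0$ otherwise. By (2), only the upper bound on $V$ is needed.

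A solution $T$ is tempered and $K^1$-invariant. Put $\ell(P)=\langle T,P\gamma\rangle$, and let $\mathfrak J$ be the ideal generated by the $q_X$. By (3), the value of $\ell$ on a homogeneous element of $\mathfrak J$ equals its value on a polynomial of lower degree. Averaging over $K^1$ and inducting on the degree, we see that $T$ is determined by $\ell$ on any graded subspace that spans $\mathcal P^{K^1}$ modulo $\mathfrak J$.

Let $\sigma_j$ be the $K$-invariant polynomial equal to $\sum t_i^j$ on $\sum t_ic_i$. It exists for all $j$ in type I, and for even $j$ in general.

*Type I.* For $j\ge2$ we have $\sigma_j(x)=\langle L(x^{j-2})x,x\rangle\in\mathfrak J$. The elementary symmetric function of degree $r+1$ in $r$ variables is zero, so Newton's identities give $\sigma_1^{r+1}\in\mathfrak J$. Hence $1,\sigma_1,\dots,\sigma_1^r$ span, and the dimension is at most $r+1$.

*Other types.* Define $x^{(1)}=x$ and $x^{(2j+1)}=(x\,\square\,\alpha x^{(2j-1)})x$. These maps are $K$-equivariant, and the operators $x\,\square\,\alpha y$ belong to $\mathfrak g$. Therefore $\sigma_{2j+2}=\langle x^{(2j+1)},x\rangle\in\mathfrak J$ for $j\geq1$, and $\sigma_2=q_{\mathrm{Id}}\in\mathfrak J$. By II.A, the algebra $\mathcal P^{K^1}$ is spanned modulo the $\sigma_{2j}$ by:

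- $1$ and $f$ in type II;
- $1$ in type III;
- the powers $f^j$ and $\bar f^j$, $j\ge0$, in type IV.

This settles types II and III. In type IV, $T(e^{i\theta}x)=e^{ir(a-b)\theta}T(x)$. So $\ell$ is nonzero on at most one of these powers, and on none if $a-b\notin\mathbb Z$. ∎

**Theorem V.2.** *Let $V$ be a simple real Jordan algebra and $\pi$ an irreducible finite-dimensional representation of $G$.*

1. *If $\pi^H\ne0$, then $\dim\mathcal H_\pi$ is the number $\omega$ of open orbits. Every element of $\mathcal H_\pi$ is the value at $z=0$ of a holomorphic combination of the zeta distributions $|f|^zh_j$.*
2. *If $\pi$ is exceptional of rank $p$, then $\dim\mathcal H_\pi=1$. A generator has as support the set of elements of rank $\le p$.*
3. *In all other cases $\mathcal H_\pi=0$.*

Suppose that $\pi^*$ is a spherical type, or in type IV a product of two spherical types. Proposition III.2 and Lemma V.1 give
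$$\dim\mathcal H_\pi=\dim\mathcal H_\pi(V^\times)=\sum_j\dim\pi^{H_j}.$$
In types I–III this number is $\omega$. Each term is at most $1$, so each equals $1$, and $\pi^H\ne0$. In type IV the sum is $\dim\pi^H$. In both cases, the distributions constructed in IV.A exhaust $\mathcal H_\pi$ by dimension.

For every other $\pi$ we have $\pi^H=0$. By Proposition III.2, either $\mathcal H_\pi=0$ or we are in the situation of Lemma III.3, possibly after complex conjugation. That lemma and Proposition IV.2 complete the proof. ∎

## VI. Infinite-dimensional representations.

From now on $V$ is Euclidean, and representations are admissible smooth Fréchet representations of moderate growth.

### A. Spherical representations.

Let $E\subset\mathcal P$ be the span of the translates of $f$, or equivalently of all its derivatives. Let $\mathcal R$ be the algebra generated by the functions $q_{L(a)}(x)=\langle a,x^2\rangle$. Both are graded.

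**Lemma VI.1.** *One has $\mathcal P^K\gamma\subset U(\mathfrak g)(E\gamma)$.*

We first show that $\mathcal P^K\subset\mathcal RE$. Put $y_i=t_i^2$. The $K$-invariants of $\mathcal RE$ form a module over the symmetric polynomials in $y$. By Taylor's formula they contain $f(x+\phi(x^2))$ for every polynomial $\phi$ in one variable. On $\sum t_ic_i$ this function is $\prod(t_i+\phi(y_i))$.

Separate the degrees in $\phi$ and polarise. Writing $t_S=\prod_{i\in S}t_i$, we obtain every sum
$$\sum_{|S|=j}t_S\,\psi(y_{S^c}),\qquad \psi\ \text{symmetric}.$$
Now every symmetric polynomial in $t$ has the form $\sum_j\sum_{|S|=j}t_S\,\psi_j(y_S;y_{S^c})$, with $\psi_j$ symmetric in each group of variables. Such $\psi_j$ are generated by the symmetric polynomials in $y$ and those in $y_{S^c}$. This proves the inclusion.

Let $P\in\mathcal P^K$ be homogeneous. By the inclusion and (3), $P\gamma$ lies in $U(\mathfrak g)(E\gamma)$ up to terms of lower degree. Average over $K$ and induct on the degree. ∎

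Let $r=r_1+\dots+r_k$ and $n_i=r_1+\dots+r_i$. Let $\Delta_{n_i}$ be the principal minor of order $n_i$. Let $Q$ be the parabolic subgroup stabilising the kernels of the projections onto the Peirce subalgebras $V(c_1+\dots+c_{n_i},1)$.

Then $\Delta_{n_i}(qx)=\chi_i(q)\Delta_{n_i}(x)$ with $\chi_i>0$. For $\nu\in\mathbb C^k$ put $\chi_\nu=\prod\chi_i^{\nu_i}$, and define the spherical degenerate principal series
$$I_Q(\nu)=\{\Phi\in C^\infty(G):\ \Phi(gq)=\chi_\nu(q)^{-1}\Phi(g)\}.$$

**Theorem VI.2.** *Let $\pi$ be irreducible, with a nonzero $K$-fixed vector.*

1. *Evaluation on $E\gamma$ embeds $\mathcal H_\pi$ in $\mathrm{Hom}_K(E,\pi)$. Moreover $\dim\mathcal H_\pi\le2^r$.*
2. *If $\pi=I_Q(\nu)$, then $\dim\mathcal H_\pi=\prod_{j=1}^k(r_j+1)$.*

Let $T\in\mathcal H_\pi$. For $w$ in the $K$-finite dual of $\pi$, the distribution $T_w=w\circ T$ is homogeneous under dilations, hence tempered. The map $w\mapsto T_w$ is $(\mathfrak g,K)$-equivariant. By irreducibility it is determined by $T_{w_0}$, where $w_0\neq0$ is $K$-fixed. In turn, $T_{w_0}$ is determined by its values on $\mathcal P^K\gamma$.

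If all the $T_w$ vanish on $E\gamma$, they vanish on $U(\mathfrak g)(E\gamma)$. Then $T=0$ by Lemma VI.1, which gives the embedding.

The algebra $U(\mathfrak g)^K$ acts on $w_0$ by scalars. By (3), its leading terms on $\mathcal P\gamma$ include multiplication by every symmetric polynomial in $y$. Over these polynomials, $\mathcal P^K$ is free of rank $2^r$. Induction on the degree gives $\dim\mathcal H_\pi\le2^r$.

Now let $\pi=I_Q(\nu)$. A distribution $\xi$ with $\xi(qx)=\chi_\nu(q)\xi(x)$ defines an element of $\mathcal H_\pi$ by
$$\langle T,\varphi\rangle(g)=(\mathrm{Det}\,g)\langle\xi,\varphi\circ g\rangle .$$
Prescribe the signatures of the $k$ projections of $x$. This gives $\prod(r_j+1)$ disjoint nonempty $Q$-stable open sets $O$. Lemma IV.1, applied to the families $\mathbf 1_O\prod|\Delta_{n_i}|^{\nu_i+z}$, gives the lower bound.

For the upper bound, let $K'=\mathrm{Aut}(V)$, which may be disconnected. Let $K'_L$ be the stabiliser in $K'$ of the idempotents $c_1+\dots+c_{n_i}$. Since $K$ is transitive on ordered frames, $\pi$ extends to $K'G$, with restriction $C^\infty(K'/K'_L)$ to $K'$.

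The groups $K$ and $K'$ have the same invariant polynomials, so $T_{w_0}$ is $K'$-invariant. Thus $T$ and its conjugates under $K'$ have the same $w_0$-component, and $T$ is $K'$-equivariant. The first assertion and Frobenius reciprocity give $\dim\mathcal H_\pi\le\dim E^{K'_L}$.

The quadratic operators $P(\sum a_ic_i)$, $a_i\ne0$, preserve $E$. Their weights on $E$ are monomials $\prod a_i^{m_i}$ with $0\le m_i\le2$. Those with all $a_i=\pm1$ belong to $K'_L$. So an element of $E^{K'_L}$ is a sum of vectors of weights $\prod_{i\in S}a_i^2$.

A vector of this weight depends only on the projection to $V(\sum_{i\in S}c_i,1)$, and has degree $|S|$. It is a combination of derivatives of $f$ of order $r-|S|$, so it vanishes on the elements of rank $<|S|$. It is therefore a multiple of the determinant of that subalgebra.

Finally, $K'_L$ permutes the $c_i$ arbitrarily within each block. So the coefficient of this determinant depends only on the number of elements of $S$ in each block. Hence $\dim E^{K'_L}\le\prod(r_j+1)$. ∎

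For $k=1$ we recover $r+1$, and for $k=r$ the bound $2^r$ is attained. By Vogan's classification [Vo.], the second assertion covers every irreducible unitary spherical representation, with all its twists, when $V$ consists of the Hermitian matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$.

### B. The limits of the count by open orbits.

For Euclidean $V$ and finite-dimensional irreducible $\pi$, we have $\dim\mathcal H_\pi=\dim\mathcal H_\pi(V^\times)$. This does not extend to all irreducible $\pi$.

**Theorem VI.3.** *Let $V=\mathrm{Sym}_r(\mathbb R)$ with $r\ge3$. There is an irreducible representation $\pi$ such that $\mathcal H_\pi\ne0$ and $\mathcal H_\pi(V^\times)=0$.*

Write $V=S^2U$ with $U=\mathbb R^r$. Let $I$ be the space of smooth maps $\eta:U\setminus\{0\}\to\bigwedge^2U_{\mathbb C}$ such that
$$u\wedge\eta(u)=0,\qquad \eta(tu)=|t|^{-r}\eta(u)\quad(t\in\mathbb R^\times).$$
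The group $GL^+(U)$ acts on $I$, through $G$, by $(g\eta)(u)=(\det g)^{-r}g\,\eta(g^{-1}u)$. Let $\pi$ be the subrepresentation of those $\eta$ whose integral over the unit sphere is zero.

*Existence.* Put
$$\langle T,\varphi\rangle(u)=\int_U\varphi(uv)\,u\wedge v\,dv .$$
For $u\ne0$ the map $v\mapsto uv$ is injective and linear. So $T$ is well defined and nonzero. Since $\mathrm{Det}\,g=(\det g)^{r+1}$, a change of variables shows that $T\in\mathcal H_I$.

Integrate over $u$ in the sphere and write $v$ in polar coordinates. The integrand is antisymmetric in the two unit vectors, so the integral is zero. Hence $T\in\mathcal H_\pi$.

*Irreducibility.* Write $\eta=u\wedge\zeta$. The $K$-finite dual of $I$ consists of the maps $a(u)/|u|^{2j}$, where $a$ is a $U^*_{\mathbb C}$-valued homogeneous polynomial of degree $2j+1$ with $a(u)(u)=0$. They pair with $\eta$ by evaluating on $\zeta$ and integrating over the sphere.

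As an $\mathfrak{sl}_r$-module this dual is $\Gamma(\mathbb P\setminus Z,\Omega^1(2))$. Here $\mathbb P=\mathbb P(U_{\mathbb C})$, and $Z$ is the quadric $\sum u_i^2=0$. The annihilator of $\pi$ is $\Gamma(\mathbb P,\Omega^1(2))=\bigwedge^2U^*_{\mathbb C}$. Since $H^1(\mathbb P,\Omega^1(2))=0$, the $K$-finite dual of $\pi$ is
$$\Gamma\big(\mathbb P,\ \Omega^1(2)\otimes(\mathcal O_{\mathbb P}(*Z)/\mathcal O_{\mathbb P})\big).$$

The bundle $\Omega^1(2)$ is the direct image of a dominant line bundle $\mathcal L$ on the full flag variety $\mathcal B$. The inverse image $\tilde Z$ of $Z$ in $\mathcal B$ is smooth, and it is connected because $r\ge3$. So $M=\mathcal O_{\mathcal B}(*\tilde Z)/\mathcal O_{\mathcal B}$ is a simple $\mathcal D_{\mathcal B}$-module. The module above equals $\Gamma(\mathcal B,\mathcal L\otimes M)$, which is irreducible by the Beilinson–Bernstein theorem [HTT, §11.2].

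*Vanishing on the open orbits.* The stabiliser of an invertible element is $SO(b)$, for a nondegenerate quadratic form $b$ on $U$. By Frobenius reciprocity, it suffices to show that the bundle on $\mathbb P(U)$ defining $I$ has no nonzero $SO(b)$-invariant distribution section.

If $b(u)\ne0$, the fibre at $\mathbb Ru$ is $u\wedge U\simeq u^\perp$. It has no $SO(u^\perp)$-invariants, since $r-1\geq2$. So an invariant section is supported on $b=0$.

At an isotropic $u$, Bruhat's principle gives a fixed vector in $u\wedge U$ tensored with a line. Invariance under the unipotent radical of the stabiliser forces it into $u\wedge u^\perp$ tensored with that line.

Consider the element of $SO(b)$ equal to $-1$ on a hyperbolic plane containing $u$, and to $1$ on its orthogonal complement. It acts by $-1$ on $u\wedge u^\perp$. It acts trivially on the normal line $\mathrm{Hom}(\mathbb Ru,U/u^\perp)$ and on densities. So the symbol is zero, and the section vanishes. ∎

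**Remark VI.4.** We do not know whether $\dim\mathcal H_\pi=\dim\mathcal H_\pi(V^\times)$ holds for all irreducible spherical $\pi$, or for all irreducible $\pi$ when $V=\mathrm{Herm}_r(\mathbb C)$.
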